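\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\sca}{\mathrm{sc}}

\begin{document}

\title[Non-singular cloaking]{Non-singular cloaking: a fixed device with exponentially small visibility at infinitely many frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a single cloak, with bounded, uniformly positive and frequency-independent material parameters, whose visibility tends to zero exponentially fast along an infinite sequence of frequencies. The estimate is uniform over all incident plane waves and all passive contents. It holds for Maxwell's equations in 3D and for acoustic waves in every dimension $d\geq 2$. The device is a version of the non-Euclidean cloak of Leonhardt and Tyc.
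\end{abstract}

\maketitle

\section{Introduction}
Let $U$ be a time-harmonic wave of frequency $k>0$, either electromagnetic in $\R^d=\R^3$, or acoustic in $\R^d$, $d\geq2$. In both cases it satisfies a system
\begin{equation}\label{eq:system}
MU=kAU,
\end{equation}
where, respectively,
\begin{align*}
M(E,H)&=(i\curl H,\,-i\curl E), & A&=\diag(\varepsilon,\mu),\\
M(p,v)&=(-i\dvg v,\,-i\nabla p), & A&=\diag(q,\varrho).
\end{align*}
The acoustic system is the Helmholtz equation $\dvg(\varrho^{-1}\nabla p)+k^2qp=0$ in first order form. A matrix function $A$ is \emph{passive} if it is bounded and measurable and $\mim A=(A-A^*)/2i\geq0$. Free space corresponds to $A=I$.

Let $B_r$ be the ball of radius $r$ about the origin. A \emph{regular cloak} is a pair $(A_0,\sigma)$ of real symmetric, block diagonal matrix functions on $\R^d\setminus B_{1/2}$ such that $(A_0,\sigma)=(I,0)$ outside $B_2$ and
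\begin{equation}\label{eq:regular}
\Lambda^{-1}\leq A_0\leq\Lambda,\qquad 0\leq\sigma\leq\Lambda,
\end{equation}
for some constant $\Lambda$. The second block of $\sigma$ is required to vanish, so that for Maxwell's equations $\sigma$ is an ordinary electric conductivity. At frequency $k$ the cloak is described by $A=A_0+i\sigma/k$. A \emph{content} is an arbitrary passive matrix function $A$ on $B_{1/2}$. It may depend on $k$, and its real part need not be positive.

Given a plane wave $U^{\inc}(x)=e^{ik\theta\cdot x}\eta$ in free space, $|\theta|=|\eta|=1$, the scattering problem asks for a solution $U\in L^2_{\mathrm{loc}}(\R^d)$ of \eqref{eq:system} such that $U^{\sca}=U-U^{\inc}$ is radiating. We measure the cloak by its worst far field,
$$\mathcal{V}(k)=\sup\|U^{\sca}_\infty\|_{L^2(\mathbb{S}^{d-1})}.$$
The supremum is taken over all contents, all plane waves, and all corresponding solutions. We call $\mathcal{V}(k)$ the \emph{visibility}. Our question is whether the visibility of one regular cloak can be arbitrarily small.

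The perfect cloaks of transformation optics \cite{GKLU07,GLU03,PSS06} violate \eqref{eq:regular}. Their regularizations blow up a ball of small radius $\rho$, in place of a point. With an absorbing layer around the content, the error is then of order $\rho$ for acoustic waves in 3D \cite{KOVW10,NV12}, and of order $\rho^3$ for Maxwell's equations \cite{BLZ14}. Suitable coatings of a perfect conductor produce higher powers \cite{AKLLY13}. In all of these results the error is made small by letting $\rho\to0$, which changes the device and forces $\Lambda\to\infty$.

Leonhardt and Tyc \cite{LT09} proposed to avoid singular materials by attaching a round sphere to Euclidean space along a cut. A ray which meets the cut travels once around a great circle and then resumes its original course. For waves, the natural frequencies of such a device are the eigenfrequencies of the sphere. If its radius is $R$, they are
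$$k_n=\frac{\kappa_n}{R},\qquad \kappa_n=\begin{cases}n&\text{for Maxwell's equations},\\ \sqrt{n(n+d-1)}&\text{for acoustic waves}.\end{cases}$$
We shall use this geometry to answer the question affirmatively.

\begin{mainthm}\label{thm:A}
Consider Maxwell's equations in $\R^3$, or the acoustic system in $\R^d$, $d\geq 2$. For every $\gamma>0$ there are $R>1$ and a piecewise smooth regular cloak with the following property. For every sufficiently large $n$,
$$\mathcal{V}(k)\leq e^{-\gamma k}$$
for all $k$ in the interval $I_n=[k_n-R^{-n/2},\,k_n+R^{-n/2}]$, except for a set of measure at most $e^{-n}|I_n|$.
\end{mainthm}

Thus neither the content nor the cloak is seen, although both are arbitrarily many wavelengths across.

The work closest to ours is that of Tyc, Chen, Chan, and Leonhardt \cite{TCCL10}, who studied scalar waves in the planar device of \cite{LT09}. See also \cite{CLT11}. They argued heuristically that the device is invisible at $k=k_n$ as long as it hides nothing. They expected this to fail once a mirror is inserted to create a hidden region, and their simulations, for $n\leq20$, showed a modest disturbance. As far as we know, no error estimate for waves has been proved for a device of this kind, and no regular cloak was known to satisfy $\liminf_{k\to\infty}\mathcal{V}(k)=0$.

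Our cloak has no mirror. We remove a ball from the sphere and, following \cite{KOVW10}, surround it by an absorbing layer. Some of the rays which pass through the cut do hit this layer, so Theorem~\ref{thm:A} is not explained by geometrical optics alone.

Theorem~\ref{thm:A} leaves open whether $k_n$ itself is exceptional. For scalar waves, the case considered in \cite{TCCL10}, our second theorem shows that it is not.

\begin{mainthm}\label{thm:B}
For acoustic waves, the cloak of Theorem~\ref{thm:A} can be chosen so that, in addition,
$$\mathcal{V}(k_n)\leq e^{-\gamma k_n}$$
for every sufficiently large $n$.
\end{mainthm}

We close the introduction with a consequence for inverse problems.

\begin{example}[Increasing stability]
The recovery of a Schr\"odinger potential is known to become more stable as the frequency grows \cite{Isa11}. The analogous estimate for \eqref{eq:system}, comparing a medium with free space, would read
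$$\|A_0-I\|\leq Ck^a\mathcal{D}(k)^b+o(1),\qquad k\to\infty,$$
where $a,b>0$ and $\mathcal{D}(k)$ is the largest norm of a far field produced by a plane wave. Fill the cloak of Theorem~\ref{thm:A} with the content $A=I$. For this fixed medium the right-hand side tends to $0$ along a sequence of frequencies. Hence no such estimate holds for piecewise smooth anisotropic media, whichever norm is placed on the left.
\end{example}

\section{Layout and method of proof}
Section~\ref{sec:prelim} recalls the energy identity, the limiting absorption principle, and the behavior of \eqref{eq:system} under changes of variables. From limiting absorption we obtain a bound for the energy emitted by a fixed source, integrated over all frequencies.

In Section~\ref{sec:sphere} we study the eigenspace of the sphere at $k_n$. On a great sphere its traces include, up to a weight, all polynomials of degree at most $n/2$. The corresponding eigenfields vanish to order roughly $n/2$ at a point a quarter turn away from the cut, and this is where we put the content. By Taylor expansion, the trace of a plane wave on the cut is therefore matched by an approximate eigenfield which does not touch the content.

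In Section~\ref{sec:cloak} we build the cloak and obtain an approximate solution which has no scattered field at all. The sphere traps waves strongly, so a small residual does not immediately imply a small error. We overcome this by averaging over $I_n$, for one reference content. The absorbing layer then transfers the estimate to all contents, proving Theorem~\ref{thm:A}. Discarding a small set of frequencies is a known remedy for trapping, cf.\ \cite{LSW21}.

Theorem~\ref{thm:B} is proved in Section~\ref{sec:resonant}, where averaging is replaced by a coercivity estimate on the cut. Section~\ref{sec:remarks} shows that the acoustic cloak is never perfect and lists some open problems.

Throughout, $R\geq10d$ is a large fixed number, $n$ is large, and
$$\delta_n=R^{-n/2}.$$
The letter $C$ denotes constants which depend \emph{only on $d$}. The constants implied by $\lesssim$ may also depend on $R$ and on the cloak, but not on $n$, $k$, the incident wave, or the content. Powers of $n$ are absorbed into factors $C^n$. Only finitely many constants $C$ occur, and we take $R$ so large that
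\begin{equation}\label{eq:Rlarge}
C^n\delta_n^{1/4}\leq e^{-(\gamma+2)n}
\end{equation}
for all of them.

\section{Preliminaries}\label{sec:prelim}
\subsection{Radiating fields}
We write $W=(W_1,W_2)$ for the two blocks of a field and let $\Pi W=(W_1,0)$. Inner products are linear in the first argument. The symbol $M(\xi)$ of $M$ is Hermitian and satisfies $M(\xi)^3=|\xi|^2M(\xi)$.

If $MW=kW$ near infinity, then the components of $W$ solve the Helmholtz equation there. The field is \emph{radiating} if they satisfy the Sommerfeld condition. For Maxwell's equations this is equivalent to the Silver--M\"uller condition \cite[Chapter~6]{CK13}. A radiating field has the asymptotics
$$W(x)=|x|^{-(d-1)/2}e^{ik|x|}\big(W_\infty(\hat x)+o(1)\big),\qquad \hat x=x/|x|,$$
where $M(\hat x)W_\infty(\hat x)=W_\infty(\hat x)$.

\begin{lemma}\label{lem:energy}
Let $A$ be passive and equal to $I$ outside $B_2$, and let $F\in L^2(B_2)$. If $W\in L^2_{\mathrm{loc}}(\R^d)$ is a radiating solution of $(M-kA)W=F$, then
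$$\frac12\|W_\infty\|^2+k\int\langle(\mim A)W,W\rangle\,dx=\mim\langle W,F\rangle_{L^2}.$$
\end{lemma}
\begin{proof}
Let $r\to\infty$ in Green's formula
\[2\mim\int_{B_r}\langle MW,W\rangle\,dx=-\int_{\partial B_r}\langle M(\hat x)W,W\rangle\,dS.\qedhere\]
\end{proof}

\subsection{Limiting absorption}
The first part of the next lemma is classical. We recall the argument, which goes back to Eidus \cite{Eid65}, since our coefficients are discontinuous.

\begin{lemma}\label{lem:lap}
Let $A_0$ and $\sigma$ be real symmetric and block diagonal on all of $\R^d$, satisfying \eqref{eq:regular}, with $(A_0,\sigma)=(I,0)$ outside $B_2$. For every $k>0$ outside a countable set and every $F\in L^2(B_2)$, the equation $(M-kA_0-i\sigma)W=F$ has a unique radiating solution $W=\mathcal{R}_kF$. The quantity
$$N_k(F)=\Big(\frac12\|W_\infty\|^2+\int\langle\sigma W,W\rangle\,dx\Big)^{1/2}$$
is a continuous seminorm on $L^2(B_2)$, and
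\begin{equation}\label{eq:average}
\int_0^\infty N_k(F)^2\,dk\leq\pi\Lambda\|F\|^2.
\end{equation}
\end{lemma}
\begin{proof}
If $F=0$, then $W_\infty=0$ and $\sigma W=0$ by Lemma~\ref{lem:energy}. By Rellich's lemma $W$ has compact support. So either $W=0$, or $k$ is an eigenvalue of the self-adjoint operator $A_0^{-1/2}MA_0^{-1/2}$. We exclude these countably many $k$.

For $\mim\zeta>0$ let $\mathcal{R}_\zeta=(M-\zeta A_0-i\sigma)^{-1}$, which is bounded on $L^2(\R^d)$ with norm at most $\Lambda/\mim\zeta$. Suppose that $\zeta_j\to k$, that $F_j\to F$ in $L^2(B_2)$, and that $W^j=\mathcal{R}_{\zeta_j}F_j$ is bounded in $L^2(B_2)$. Then $(M-\zeta_j)W^j$ is a bounded sequence in $L^2(B_2)$, vanishing outside $B_2$, and
$$(M-\zeta)^{-1}=(M+\zeta^{-1}M^2)(-\Delta-\zeta^2)^{-1}-\zeta^{-1}.$$
Hence a subsequence of $W^j$ converges weakly in $L^2_{\mathrm{loc}}$ to a radiating solution $W$ with right-hand side $F$.

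The convergence is in fact strong. Let $Z^j=W^j-W$ and $A=A_0+i\sigma/k$, so that $(M-kA)Z^j\to0$ in $L^2_{\mathrm{loc}}$. In the Maxwell case, the curls of both blocks of $Z^j$ are bounded in $L^2_{\mathrm{loc}}$, while the divergences of both blocks of $AZ^j$ tend to $0$ in $H^{-1}_{\mathrm{loc}}$. In the acoustic case, $\nabla Z^j_1$ and $\dvg Z^j_2$ are bounded in $L^2_{\mathrm{loc}}$, while the curl of $(AZ^j)_2$ tends to $0$ in $H^{-1}_{\mathrm{loc}}$. In either case, compact embedding and the div-curl lemma \cite{Mur78} give that $\langle AZ^j,Z^j\rangle\to0$ as distributions. Taking real parts, $Z^j\to0$ in $L^2_{\mathrm{loc}}$.

If $\mathcal{R}_\zeta$ were unbounded on $L^2(B_2)$ as $\zeta\to k$, we could take $F_j\to0$ and $\|W^j\|_{L^2(B_2)}=1$ above, contradicting uniqueness. Thus $\mathcal{R}_k$ exists, is bounded on $L^2(B_2)$, and is the strong limit of $\mathcal{R}_\zeta$ there. By Lemma~\ref{lem:energy}, $N_k(F)^2=\mim\langle\mathcal{R}_kF,F\rangle$, which gives continuity.

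Finally, $\zeta\mapsto\langle\mathcal{R}_\zeta F,F\rangle$ is analytic in the upper half-plane, has non-negative imaginary part, and is bounded by $\Lambda\|F\|^2/\mim\zeta$. It is therefore the Cauchy transform of a positive measure of mass at most $\Lambda\|F\|^2$. Fatou's lemma yields \eqref{eq:average}.
\end{proof}

\subsection{Fields on manifolds}
On an oriented Riemannian manifold $N$, the formulas of the introduction define an operator $M_N$. We regard $E$ and $H$ as $1$-forms, $p$ as a function, and $v$ as its flux, a $(d-1)$-form. Fields can then be pulled back.

Let $\Theta$ be an orientation preserving, locally bi-Lipschitz homeomorphism of an open subset of $\R^d$ onto $N$, and let $g$ be the pulled back metric. In the Maxwell and acoustic cases, respectively, put
$$A_g=\sqrt{\det g}\,\diag(g^{-1},g^{-1}),\qquad A_g=\diag\big(\sqrt{\det g},\ g/\sqrt{\det g}\big).$$
Since pull-backs commute with the exterior derivative,
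\begin{equation}\label{eq:pullback}
M\Theta^*V=A_g\Theta^*M_NV,\qquad \int\langle A_g\Theta^*V,\Theta^*V'\rangle\,dx=\langle V,V'\rangle_{L^2(N)}.
\end{equation}
This is the usual invariance of transformation optics, cf.\ \cite{GKLU07,KOVW10}.

\section{Eigenfields on the sphere}\label{sec:sphere}
Let $S\subset\R^{d+1}$ be the sphere of radius $R$, with points $(x_0,x',x_d)$, $x'\in\R^{d-1}$. On the hemisphere $x_0>0$ we use the coordinates
$$(y,t)=\frac{R}{x_0}(x',x_d)\in\R^{d-1}\times\R,$$
which also orient $S$. Points of $\R^d$ are written $(y,t)$ as well. In this way the \emph{cut}
$$\Sigma=\{(y,t):|y|\leq1,\ t=0\}$$
is a subset of both $\R^d$ and $S$. We abbreviate $z=y/R$ and $w=(1+z\cdot z)^{1/2}$.

For a field $V$ on $\R^d$ or on $S$, let $\Tr V(y)\in\mathbb{C}^m$ be the coefficients of its pull-back to $\{t=0\}$. In the Maxwell case $m=4$, and these are the $dy_1$- and $dy_2$-components of $E$ and $H$. In the acoustic case $m=2$, and they are the pressure and the flux per unit $dy$ in the direction of increasing $t$. The standard basis of $\mathbb{C}^m$ is $e_1,\dots,e_m$.

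Let $D_r\subset S$ be the open geodesic ball of radius $r$ about $o=(0,R,0,\dots,0)$. The ball $D_4$ is disjoint from the set $|(y,t)|\leq2$. We put
$$L=D_4\setminus\overline{D_1},\qquad L'=\overline{D_3}\setminus D_2.$$
Fix a smooth function $0\leq\chi\leq1$ of the distance to $o$, with $\chi=0$ on $D_2$ and $\chi=1$ outside $D_3$. Note that $L$ and $\chi$ are symmetric under $x_d\mapsto-x_d$.

\begin{lemma}\label{lem:eigen}
There are integers $n\leq n_j\leq n+d$, $1\leq j\leq m$, with the following property. For every $j$ and every multi-index $|\alpha|\leq n/2$ there is a smooth field $V_{j,\alpha}$ on $S$ such that
$$M_SV_{j,\alpha}=k_nV_{j,\alpha},\qquad \Tr V_{j,\alpha}=w^{-n_j}z^\alpha e_j,$$
and
$$\sup_S|V_{j,\alpha}|\leq C^n,\qquad \sup_{D_4}|V_{j,\alpha}|\lesssim C^n\delta_n.$$
In the acoustic case, the pressure of $V_{1,\alpha}$ is even in $x_d$ and that of $V_{2,\alpha}$ is odd.
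\end{lemma}
\begin{proof}
We construct the fields on the unit sphere, with eigenvalue $\kappa_n$ and with traces taken in the coordinates $z=x'/x_0$. They are then carried to $S$ by dilation, keeping their pointwise lengths. Write $s=x_d$, and note that $x_0=1/w$ on the part of the unit sphere where $s=0$ and $x_0>0$.

In the acoustic case, let $\Delta_*$ be the Laplacian in $(x_0,x')$, and let
\begin{align*}
u_1&=\sum_{l\geq0}\frac{s^{2l}}{(2l)!}(-\Delta_*)^l\big(x_0^{n-|\alpha|}x'^\alpha\big),\\
u_2&=i\kappa_n\sum_{l\geq0}\frac{s^{2l+1}}{(2l+1)!}(-\Delta_*)^l\big(x_0^{n-1-|\alpha|}x'^\alpha\big).
\end{align*}
These are harmonic polynomials, homogeneous of degree $n$. Thus $V_{j,\alpha}=(u_j,-i\kappa_n^{-1}\nabla u_j)$, with the spherical gradient, is an eigenfield. The area element of the equator is $w^{-d}\,dz$, so the traces are as stated with $n_1=n$ and $n_2=n+d-1$.

In the Maxwell case, fix $h\in\{1,2\}$ and consider the polynomial $1$-form
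$$a=x_0^nz^\alpha\,dz_h=x_0^{n-2-|\alpha|}x'^\alpha(x_0\,dx_h-x_h\,dx_0)$$
on the space $\R^3$ of the variables $(x_0,x')$. If $X$ denotes the Euler vector field, then $\iota_Xa=0$ and $\mathcal{L}_Xa=na$. With the curl of this $\R^3$, define forms on $\R^4$ by
$$a^\pm=\sum_{l\geq0}\frac{(\pm s)^l}{l!}\curl^la,\qquad \Omega^\pm=da^\pm,\qquad F^\pm=\frac1n\iota_X\Omega^\pm.$$
We have $\Omega^\pm=\pm\,ds\wedge\curl a^\pm+*_3\curl a^\pm$. Hence one of the forms $\Omega^\pm$ is self-dual and the other is anti-self-dual. By homogeneity and Cartan's formula, $dF^\pm=\Omega^\pm$, and the pull-back of $F^\pm$ to $\{s=0\}$ is $n^{-1}\iota_Xda=a$.

On the unit sphere, a self-dual or anti-self-dual form $\Omega$ pulls back to $\pm*(\iota_X\Omega)$, with opposite signs for the two types. After exchanging the labels if necessary, we therefore have $*dF^\pm=\pm nF^\pm$ on the sphere. Let
$$E=\frac12(F^++F^-),\qquad H=\frac1{2i}(F^+-F^-).$$
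Then $*dE=inH$ and $*dH=-inE$. So $(E,H)$ and $(-H,E)$ are eigenfields, with traces $(w^{-n}z^\alpha dz_h,0)$ and $(0,w^{-n}z^\alpha dz_h)$. Here $n_j=n$ for all $j$.

It remains to prove the bounds. The Cartesian components of all these fields are polynomials. On polynomials of degree at most $n$, a derivative increases the $\ell^1$-norm of the coefficients by at most a factor $n$. Since $\sum_l(Cn)^l/l!=e^{Cn}$, the coefficients of $V_{j,\alpha}$ have $\ell^1$-norm at most $C^n$. This gives the first bound.

Furthermore, neither $s^2\Delta_*$ nor $s\curl$ lowers the joint degree of a monomial in $(x_0,s)$. Every monomial in $V_{j,\alpha}$ thus has degree at least $n-|\alpha|-3\geq n/2-3$ in these two variables. On the part of the unit sphere corresponding to $D_4$ we have $|x_0|,|s|\leq4/R$, which gives the second bound.
\end{proof}

For $|\alpha|\leq n/2$ let $\Phi_{j,\alpha}=\chi V_{j,\alpha}$. The remaining monomials are so small near $\Sigma$ that any extension will do. Fix smooth fields $Y_j$ on $S$, supported in $|(y,t)|<2$, with $\Tr Y_j=e_j$ near $\Sigma$, and let
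$$\Phi_{j,\alpha}=w^{-n_j}z^\alpha Y_j,\qquad |\alpha|>n/2.$$
Every $\Phi_{j,\alpha}$ vanishes on $D_2$ and has trace $w^{-n_j}z^\alpha e_j$ on $\Sigma$.

\begin{lemma}\label{lem:sums}
Let $T_n=M_S-k_n-i1_L\Pi$. Then
$$\sum_{j,\alpha}(2d)^{|\alpha|}\|\Phi_{j,\alpha}\|_{L^2(S)}\lesssim C^n,\qquad \sum_{j,\alpha}(2d)^{|\alpha|}\|T_n\Phi_{j,\alpha}\|_{L^2(S)}\lesssim C^n\delta_n.$$
\end{lemma}
\begin{proof}
For $|\alpha|\leq n/2$ we have $T_n\Phi_{j,\alpha}=([M_S,\chi]-i\chi1_L\Pi)V_{j,\alpha}$. This is supported in $\overline{D_4}$, and Lemma~\ref{lem:eigen} applies. For $|\alpha|>n/2$, both $\|\Phi_{j,\alpha}\|_{C^1}$ and $\|T_n\Phi_{j,\alpha}\|$ are $\lesssim|\alpha|(2/R)^{|\alpha|}$, and
\begin{equation}\label{eq:tail}
\sum_{|\alpha|>n/2}|\alpha|\Big(\frac{4d}R\Big)^{|\alpha|}\leq\Big(\frac{8d}R\Big)^{n/2}\sum_\alpha|\alpha|2^{-|\alpha|}\leq C^n\delta_n.
\end{equation}
Both estimates follow.
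\end{proof}

The weights $(2d)^{|\alpha|}$ come from Cauchy's estimates on the polydisc
$$\mathbb{D}=\{z\in\mathbb{C}^{d-1}:|z_l|\leq1/(2d)\text{ for all }l\},$$
on which $w$ is analytic and $1/2\leq|w|\leq2$. If $f$ is analytic near $\mathbb{D}$, then for each $j$,
\begin{equation}\label{eq:taylor}
f(z)=\sum_\alpha c_\alpha w^{-n_j}z^\alpha,\qquad |c_\alpha|\leq C^n(2d)^{|\alpha|}\sup_{\mathbb{D}}|f|.
\end{equation}
The expansion is valid in particular for $|y|\leq2$.

Only the first block of a field is absorbed in $L$. The following Caccioppoli inequality controls the second.

\begin{lemma}\label{lem:cacc}
If $k\geq1$ and $(M_S-k-i\Pi)V=0$ in $L$, then $\|V\|_{L^2(L')}\lesssim\|V_1\|_{L^2(L)}$.
\end{lemma}
\begin{proof}
With $T=-i\curl$ or $T=-i\nabla$, the equations are $TV_1=kV_2$ and $T^*V_2=(k+i)V_1$. Take $\psi\in C_c^\infty(L)$ with $0\leq\psi\leq1$ and $\psi=1$ on $L'$. Then
\[k\|\psi V_2\|^2=\langle V_1,T^*(\psi^2V_2)\rangle\lesssim k\|V_1\|_{L^2(L)}^2+\|V_1\|_{L^2(L)}\|\psi V_2\|.\qedhere\]
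\end{proof}

\section{The cloak}\label{sec:cloak}
We now glue $\R^d\setminus\Sigma$ to $S\setminus(\Sigma\cup\overline{D_1})$ crosswise along the cut, as in \cite{LT09}, and realize the result in $\R^d\setminus B_{1/2}$. Let
$$K=\{(y,t):|y|+|t|<1\},$$
a double cone containing $\overline{B_{1/2}}$. Its exterior will represent the flat sheet and its interior the sphere.

Define a Lipschitz map $P\colon\R^d\to\R^d$ by
$$P(y,t)=\begin{cases}(y,0),&(y,t)\in\overline K,\\ \big(y,\,2(|t|+|y|-1)\sgn t\big),&1-|y|<|t|<2(1-|y|),\\ (y,t),&\text{otherwise}.\end{cases}$$
It takes $\R^d\setminus\overline K$ onto $\R^d\setminus\Sigma$, and it is the identity outside $B_2$.

Let $J\colon\overline K\setminus B_{1/2}\to\overline{B_3}\setminus K$ be the bi-Lipschitz map which is affine along each ray from the origin, fixes $\partial K$, and sends $\partial B_{1/2}$ to $\partial B_3$. Let $\tau(y,t)=(y,-t)$. Both $J$ and $\tau$ reverse orientation. By the disc theorem \cite{Pal60}, there is a diffeomorphism $G\colon\overline{B_3}\to S\setminus D_1$ which sends each $(y,t)\in B_2$ to the point of $S$ with coordinates $(y,t)$. The Lipschitz map
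$$Q=G\circ P\circ\tau\circ J$$
takes $K\setminus\overline{B_{1/2}}$ onto $S\setminus(\Sigma\cup\overline{D_1})$.

On $\R^d\setminus\overline K$ and $K\setminus\overline{B_{1/2}}$, respectively, $P$ and $Q$ are piecewise smooth, orientation preserving homeomorphisms whose differentials are bounded with bounded inverses. On $\partial K$ both are given by $(y,t)\mapsto(y,0)$. Near the upper face of $K$, the map $P$ takes values in $t>0$ and $Q$ in $t<0$. Near the lower face it is the other way around.

Let $g$ be the pull-back of the Euclidean metric by $P$ outside $K$, and of the round metric by $Q$ inside $K$. The cloak is
$$A_0=A_g,\qquad \sigma=1_{Q^{-1}(L)}A_g\Pi.$$
It is regular and piecewise smooth, and it does not depend on $n$. By \eqref{eq:pullback}, in $K\setminus\overline{B_{1/2}}$ we have
\begin{equation}\label{eq:onsphere}
(M-kA)Q^*V=A_0Q^*(M_S-k-i1_L\Pi)V.
\end{equation}
We use $Q$ to identify fields in $K\setminus\overline{B_{1/2}}$ with fields on the sphere. Thus $\int\langle\sigma W,W\rangle\,dx=\|W_1\|^2_{L^2(L)}$. Likewise, $\chi$ becomes a Lipschitz function on $\R^d$, equal to $1$ near $\R^d\setminus K$ and to $0$ near $\overline{B_{1/2}}$.

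\begin{remark}
Suppose that the content is of the form allowed in Lemma~\ref{lem:lap}. A radiating solution of the homogeneous equation vanishes near infinity and in $L$, and hence on both sheets by analyticity. If the content has the unique continuation property, the exceptional set of that lemma is therefore empty, and the scattering problem is solvable for every $k>0$.
\end{remark}

The next lemma provides the approximate solution. It is essential that the fields $F_l$ depend on neither the frequency nor the incident wave.

\begin{lemma}\label{lem:quasi}
For each large $n$ there is a sequence $F_l\in L^2(B_2)$, with $\sum_l\|F_l\|\lesssim C^n\delta_n$, such that the following holds. For every $k\in I_n$ and every plane wave $U^{\inc}$ there is a field $\Psi$, equal to $U^{\inc}$ outside $B_2$ and to $0$ in $B_{1/2}$, such that $\|\Psi\|_{L^2(L)}\lesssim C^n\delta_n$ and
$$(M-kA)\Psi=\sum_lt_lF_l\quad\text{in }\R^d,\qquad |t_l|\leq1.$$
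\end{lemma}
\begin{proof}
For $k\in I_n$ we have $kR\leq n+d$. The trace of $U^{\inc}$ is a constant vector times $e^{ikR\theta'\cdot z}$, where $\theta=(\theta',\theta_d)$, and so it is bounded by $C^n$ on $\mathbb{D}$. Expand its $j$th component as in \eqref{eq:taylor}, with coefficients
$$|c_{j,\alpha}|\leq m_\alpha:=C^n(2d)^{|\alpha|}.$$
The series $V=\sum c_{j,\alpha}\Phi_{j,\alpha}$ converges in $C^1(S)$, and $\Tr V=\Tr U^{\inc}$ on $\Sigma$. Let
$$\Psi=\begin{cases}P^*U^{\inc}&\text{in }\R^d\setminus K,\\ Q^*V&\text{in }K\setminus B_{1/2},\\ 0&\text{in }B_{1/2}.\end{cases}$$
The bound in $L$ follows from Lemma~\ref{lem:eigen}.

Since $P$ and $Q$ both equal $(y,t)\mapsto(y,0)$ on $\partial K$, the forms $P^*U^{\inc}$ and $Q^*V$ have the same pull-back to $\partial K$. By Stokes' theorem, which is valid for pull-backs under Lipschitz maps, $M\Psi$ has no singular part on $\partial K$. It has none on $\partial B_{1/2}$ either, since $V=0$ in $D_2$. By \eqref{eq:pullback} and \eqref{eq:onsphere}, $(M-kA)\Psi$ vanishes outside $K\setminus B_{1/2}$, and in this set it equals
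$$\sum_{j,\alpha}\frac{c_{j,\alpha}}{m_\alpha}\Big(m_\alpha A_0Q^*T_n\Phi_{j,\alpha}+\frac{k_n-k}{\delta_n}\,\delta_nm_\alpha A_0Q^*\Phi_{j,\alpha}\Big).$$
Let $F_l$ enumerate the fields $m_\alpha A_0Q^*T_n\Phi_{j,\alpha}$ and $\delta_nm_\alpha A_0Q^*\Phi_{j,\alpha}$, and apply Lemma~\ref{lem:sums}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We first fill $B_{1/2}$ with the reference content $A=I$, and let $\mathcal{R}_k$ and $N_k$ refer to this medium. Put $\mathcal{N}(k)=\sum_lN_k(F_l)$. By \eqref{eq:average} and Minkowski's inequality, $\|\mathcal{N}\|_{L^2(0,\infty)}\lesssim C^n\delta_n$. Hence
$$\big|\{k\in I_n:\mathcal{N}(k)>\delta_n^{1/4}\}\big|\lesssim C^n\delta_n^{3/2}\leq C^n\delta_n^{1/2}|I_n|.$$
By \eqref{eq:Rlarge}, the measure on the left is at most $e^{-n}|I_n|$ for large $n$. Fix $k\in I_n$ outside this set and outside the countable set of Lemma~\ref{lem:lap}.

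Given a plane wave, let $\Psi$ be as in Lemma~\ref{lem:quasi} and let $F=(M-kA)\Psi$. Then $N_k(F)\leq\mathcal{N}(k)\leq\delta_n^{1/4}$. The field $U^0=\Psi-\mathcal{R}_kF$ solves the scattering problem for the reference content. By the definition of $N_k$, the bound for $\Psi$ in $L$, and Lemma~\ref{lem:cacc},
\begin{equation}\label{eq:reference}
\|(U^0-U^{\inc})_\infty\|+\|U^0_1\|_{L^2(L)}+\|U^0\|_{L^2(L')}\lesssim\delta_n^{1/4}.
\end{equation}

Now let $U$ be a solution for the same plane wave and an arbitrary content. The field $W=U-\chi U^0$ is radiating. Since $\chi$ vanishes on the content,
$$(M-kA)W=-[M,\chi]U^0,$$
and the right-hand side is supported in $L'$. Lemma~\ref{lem:energy}, passivity, and \eqref{eq:reference} give
$$\frac12\|W_\infty\|^2+\|W_1\|^2_{L^2(L)}\lesssim\delta_n^{1/4}\|W\|_{L^2(L')}.$$
On the other hand, Lemma~\ref{lem:cacc} for $U$ and \eqref{eq:reference} show that
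$$\|W\|_{L^2(L')}\lesssim\|U_1\|_{L^2(L)}+\delta_n^{1/4}\lesssim\|W_1\|_{L^2(L)}+\delta_n^{1/4}.$$
Therefore $\|W_\infty\|\lesssim\delta_n^{1/4}$. Together with \eqref{eq:reference} this yields $\mathcal{V}(k)\lesssim\delta_n^{1/4}$. Since $k\leq n$, the theorem follows from \eqref{eq:Rlarge}.
\end{proof}

\section{The resonant frequencies}\label{sec:resonant}
In this section the waves are acoustic and $k=k_n\geq1$. Let $U=(p,v)$ solve the scattering problem for some content, and let $u^{\inc}$ be the incident pressure. On the two sheets we set
$$u^{\sca}=p\circ P^{-1}-u^{\inc},\qquad u=\chi\cdot(p\circ Q^{-1}),$$
with $u$ extended by zero to $\overline{D_1}$. Then $u^{\sca}$ is a radiating solution of the Helmholtz equation in $\R^d\setminus\Sigma$, of finite energy near $\Sigma$, and $u\in H^1(S\setminus\Sigma)$. Let
$$\ell=\|p\circ Q^{-1}\|_{L^2(L)}.$$
By \eqref{eq:onsphere} and Lemma~\ref{lem:cacc},
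$$-(\Delta_S+k^2)u=h\quad\text{in }S\setminus\Sigma,\qquad \operatorname{supp}h\subset\overline L,\qquad \|h\|\lesssim k\ell.$$

Superscripts $e$ and $o$ will denote even and odd parts with respect to $t$, or $x_d$. We consider the parts of $u^{\sca}$ in the half-space $t>0$, and the parts of $u$ in the hemisphere $S_-=\{x_d<0\}$. Define
$$b^e=\partial_tu^{\sca,e}(\cdot,0^+)\in H^{-1/2}(\R^{d-1}),\qquad b^o=u^{\sca,o}(\cdot,0^+)\in H^{1/2}(\R^{d-1}).$$
Both are supported in $\Sigma$. Write
$$\|b\|=\|b^e\|_{H^{-1/2}}+\|b^o\|_{H^{1/2}},\qquad \omega=\delta_n(\|b\|+\ell).$$

Near each open face of $K$, the maps $P$ and $Q$ form one bi-Lipschitz chart. Hence, for $|y|<1$, the value and flux of $u^{\inc}+u^{\sca}$ on either side of the cut equal those of $u$ on the opposite side. These relations pass to even and odd parts.

We use two standard facts about Sobolev spaces \cite[Chapter~3]{McL00}. No non-zero element of $H^{-1/2}$ is supported on $|y|=1$, and $C_c^\infty(|y|<1)$ is dense among the elements of $H^{\pm1/2}$ supported in $\Sigma$. By the first fact, on the whole equator $\partial S_-$, the outward flux of $u^e$ is $b^e\,dy$ and the boundary value of $u^o$ is $b^o$.

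Because $k$ is an eigenfrequency, these data are almost orthogonal to analytic functions. Boundary integrals below are understood as dualities.

\begin{lemma}\label{lem:moments}
If $f$ is analytic near $\mathbb{D}$, then
$$\Big|\int b^ef(y/R)\,dy\Big|+\Big|\int b^of(y/R)\,dy\Big|\lesssim C^n\omega\sup_{\mathbb{D}}|f|.$$
\end{lemma}
\begin{proof}
For $|\alpha|\leq n/2$, apply Green's formula in $S_-$ to $u^e$ and the pressure of $V_{1,\alpha}$, and to $u^o$ and the pressure of $V_{2,\alpha}$. Since $h$ is supported in $\overline{D_4}$, Lemma~\ref{lem:eigen} gives
$$\Big|\int b^ew^{-n_1}z^\alpha\,dy\Big|+\Big|\int b^ow^{-n_2}z^\alpha\,dy\Big|\lesssim C^n\delta_n\ell.$$
For $|\alpha|>n/2$ the left-hand side is $\lesssim|\alpha|(2/R)^{|\alpha|}\|b\|$. Now sum over $\alpha$, using \eqref{eq:taylor} and \eqref{eq:tail}.
\end{proof}

In particular, the Fourier transforms satisfy
\begin{equation}\label{eq:lowfreq}
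|\widehat{b^e}(\xi)|+|\widehat{b^o}(\xi)|\lesssim C^n\omega,\qquad |\xi|\leq2k.
\end{equation}
For each parity $*\in\{e,o\}$, introduce the boundary energies
$$\beta_0^*=-\int_{t=0^+}\partial_tu^{\sca,*}\,\overline{u^{\sca,*}}\,dy,\qquad \beta_S^*=\int_{\partial S_-}\partial_\nu u^*\,\overline{u^*}\,dS,$$
where $\nu$ is the outward unit normal. By the transmission conditions and the density statement above,
$$\beta_0^e+\beta_S^e=\int b^e\,\overline{u^{\inc}}\,dy,\qquad \beta_0^o+\beta_S^o=\int\partial_tu^{\inc}\,\overline{b^o}\,dy.$$
Thus, by \eqref{eq:lowfreq},
\begin{equation}\label{eq:balance}
|\beta_0^*+\beta_S^*|\lesssim C^n\omega.
\end{equation}

The flat energy is estimated by the Fourier method which is used to prove coercivity for flat screens, cf.\ \cite{CH15}.

\begin{lemma}\label{lem:flat}
We have $\sup|U^{\sca}_\infty|\lesssim C^n\omega$ and
$$\|b\|^2\lesssim\mre(\beta_0^e+\beta_0^o)+C^n\omega^2.$$
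\end{lemma}
\begin{proof}
Up to constant factors, $u^{\sca,e}$ and $u^{\sca,o}$ are the outgoing single and double layer potentials of $b^e$ and $b^o$. Their far fields are given by the values of $\widehat{b^e}$ and $\widehat{b^o}$ in $|\xi|\leq k$, times factors bounded by a power of $k$. The first claim follows from \eqref{eq:lowfreq}.

For $t>0$, the partial Fourier transforms of the potentials are $-r^{-1}e^{-tr}\widehat{b^e}$ and $e^{-tr}\widehat{b^o}$. Here $r=(|\xi|^2-k^2)^{1/2}$ is positive for $|\xi|>k$ and imaginary for $|\xi|<k$. With the unitary normalization,
$$\mre(\beta_0^e+\beta_0^o)=\int_{|\xi|>k}\big(r^{-1}|\widehat{b^e}|^2+r|\widehat{b^o}|^2\big)\,d\xi.$$
For $|\xi|>2k$, $r$ is comparable with $1+|\xi|$. The remaining part of $\|b\|^2$ is controlled by \eqref{eq:lowfreq}.
\end{proof}

The sphere cannot cancel this energy.

\begin{lemma}\label{lem:sphere}
For both parities, $-\mre\beta_S^*\lesssim C^n(\ell^2+\omega^2)$.
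\end{lemma}
\begin{proof}
We drop the parity from the notation. Since $L$ is symmetric, the norm of $u$ on the support of $h$ is $\lesssim\ell$. Let
$$\mathfrak{t}(u,\varphi)=\int_{S_-}\big(\langle\nabla u,\nabla\varphi\rangle-k^2u\overline\varphi\big),\qquad \mathfrak{t}(u)=\mathfrak{t}(u,u).$$
Green's formula gives $\beta_S=\mathfrak{t}(u)-\int_{S_-}h\overline u$, and the last term is $\lesssim k\ell^2$ in modulus. It remains to bound $\mathfrak{t}(u)$ from below.

Expand $u$ in spherical harmonics on the spheres of latitude. Write $u=u_{\leq}+u_>$, according to whether the degree is at most $n$ or not, so that $\mathfrak{t}(u)=\mathfrak{t}(u_\leq)+\mathfrak{t}(u_>)$. For degrees $j>n$ we have $j(j+d-2)\geq\kappa_n^2+1$. Therefore
\begin{equation}\label{eq:high}
\mathfrak{t}(u_>)\geq R^{-2}\|u_>\|^2.
\end{equation}

An $L^2$-normalized harmonic of degree $j\leq n$ on the equator has the form $w^{-j}Y(1,z)$ near $\Sigma$, where $Y$ is a homogeneous polynomial with coefficients $\lesssim C^n$. It is thus $\lesssim C^n$ on $\mathbb{D}$, also after multiplication by the area factor $w^{-d}$. By Lemma~\ref{lem:moments}, the Neumann datum of $u_\leq$ in the even case, or its Dirichlet datum in the odd case, has norm $\lesssim C^n\omega$. Multiplying this datum by a fixed function of the latitude, we find a function $\psi$ with the same datum and with $\|\psi\|_{H^2}\lesssim C^n\omega$.

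Now $u_\leq-\psi$ lies in the domain of the Neumann or Dirichlet Laplacian of $S_-$. The eigenvalues of these operators are among the numbers $\kappa_j^2/R^2$, which are at least $R^{-2}$ apart. By the spectral theorem,
$$u_\leq=\varphi+u',\qquad \|u'\|_{H^1}\lesssim C^n(\ell+\omega),$$
where $\varphi$ belongs to the Neumann or Dirichlet eigenspace for $k^2$. Since $\mathfrak{t}(\varphi)=0$, and $\varphi$ contains only degrees at most $n$,
$$\mathfrak{t}(u_\leq)=\mathfrak{t}(u')+2\mre\mathfrak{t}(u,\varphi).$$
In the Neumann case $\mathfrak{t}(u,\varphi)=0$. In the Dirichlet case $\mathfrak{t}(u,\varphi)=\int h\overline\varphi$, and inserting $\varphi=u-u_>-u'$ gives
$$|\mathfrak{t}(u,\varphi)|\lesssim k\ell\big(\ell+\|u_>\|+\|u'\|\big).$$
The term containing $\|u_>\|$ is absorbed by \eqref{eq:high}, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Combining \eqref{eq:balance} with Lemmas~\ref{lem:flat} and \ref{lem:sphere},
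$$\|b\|^2\lesssim C^n(\omega+\omega^2+\ell^2).$$
Recall that $\omega=\delta_n(\|b\|+\ell)$. For large $n$, by \eqref{eq:Rlarge} and Young's inequality, the terms on the right which contain $\|b\|$ can be absorbed. Hence
$$\|b\|\lesssim C^n(\ell+\delta_n),\qquad \omega\lesssim C^n\delta_n(\ell+\delta_n).$$

By passivity, the absorbed power $k\int\langle(\mim A)U,U\rangle\,dx$ is at least $\ell^2$. By the optical theorem, that is, Green's formula for $U$ in a large ball, it is bounded by a constant times a power of $k$ times the forward far field $|U^{\sca}_\infty(\theta)|$. Lemma~\ref{lem:flat} therefore yields
$$\ell^2\lesssim C^n\omega\lesssim C^n\delta_n(\ell+\delta_n).$$
Thus $\ell\lesssim C^n\delta_n$ and $\omega\lesssim C^n\delta_n^2$. Another application of Lemma~\ref{lem:flat} gives $\mathcal{V}(k_n)\lesssim C^n\delta_n^2$, and \eqref{eq:Rlarge} finishes the proof.
\end{proof}

\section{Final remarks}\label{sec:remarks}
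\subsection{The visibility is never zero}
For our acoustic cloak the error cannot be removed, at any frequency or for any content. Suppose that a plane wave with $\theta_1\neq0$ has vanishing far field. In the notation of Section~\ref{sec:resonant}, Rellich's lemma gives $u^{\sca}=0$, and so $b^e=b^o=0$. By reflection, $u$ solves the Helmholtz equation across $\Sigma$ and is real analytic on $S\setminus\overline{D_4}$. Along the curve $y=(y_1,0,\dots,0)$, $t=0$, it is a non-zero multiple of $e^{ik\theta_1y_1}$ for $|y_1|<1$, and hence for all $y_1<1$. This function has no limit as $y_1\to-\infty$, although the curve converges to the point $-o$, at which $u$ is continuous. This is a contradiction.

\subsection{Open problems}
The frequency windows of Theorem~\ref{thm:A} are exponentially narrow, and the theorem says nothing about broadband cloaking. Causality is known to restrict the bandwidth of passive cloaks \cite{CMW26,MA13}. It would be interesting to know how wide the windows of a regular cloak can be if one only asks that $\mathcal{V}(k)\to0$ on them.

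We do not know whether Theorem~\ref{thm:B} holds for Maxwell's equations. The proof of Lemma~\ref{lem:flat} does not carry over, since the electric and magnetic energies enter with opposite signs. A positive answer would give a cloak for all high harmonics of the single frequency $1/R$.

Finally, our parameters are anisotropic and have jumps. The underlying space has cone angle $4\pi$ along the edge of the cut, so no change of variables makes its metric smooth. Is there a regular cloak with smooth, or with isotropic, parameters for which $\liminf_{k\to\infty}\mathcal{V}(k)=0$?

\end{document}
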